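\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Edge Preserving Maps of the Curve Graphs in Low Genus via the Five-Holed Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Irmak's theorem that, on a sphere with at least five holes or a torus with at least three holes, every edge preserving self-map of the curve graph comes from a homeomorphism, unique up to isotopy. We treat the five-holed sphere directly and deduce all the other cases from it by one argument. No rigidity theorem for curve graphs is assumed.
\end{abstract}

{\small Key words: Curve graphs, edge preserving maps, pants decompositions

MSC: 57K20, 20F38}

\section{Introduction}

Throughout, $R$ is an orientable surface, compact and connected, with genus $g$ and with $n$ boundary components, which we call \emph{holes}. A \emph{curve} is a simple closed curve that neither bounds a disk nor is parallel to a hole, and we identify it with its isotopy class. The \emph{curve graph} $\C(R)$ has the curves as vertices. Two distinct curves are joined by an edge, and are called \emph{neighbors}, when they can be made disjoint. A map between the vertex sets of two graphs is \emph{edge preserving} if it takes neighbors to neighbors; it need not be injective. We write $i(x,y)$ for the geometric intersection number and $Mod_R$ for the orientation preserving mapping class group. Isotopies need not fix the boundary pointwise. Our purpose is to give a simple proof of the following theorem of Irmak \cite{Ir3}.

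\begin{theorem}\label{main}
Suppose that $g=0$, $n\geq 5$ or that $g=1$, $n\geq 3$. Then every edge preserving map $\lambda:\C(R)\to\C(R)$ is induced by a homeomorphism of $R$, and any two homeomorphisms inducing $\lambda$ are isotopic.
\end{theorem}

Results of this kind begin with the description of the automorphisms of $\C(R)$ by Ivanov \cite{Iv}, Korkmaz \cite{K} and Luo \cite{L}. It was extended to superinjective maps by Irmak (see \cite{Ir1}), Behrstock--Margalit \cite{BM} and Bell--Margalit \cite{BeM}, and to locally injective maps by Shackleton \cite{Sh}. Edge preserving maps were treated by Hern\'andez \cite{H1} for $g\geq 3$ and by Irmak \cite{Ir2} for $g\geq 2$.

Irmak's proof of Theorem \ref{main} handles the two genera separately. In each, it determines $\lambda$ curve by curve on a configuration that grows with $n$, and then on translates by generators of $Mod_R$. Hern\'andez \cite{H2} later derived the theorem from an exhaustion of $\C(R)$ by rigid expansions of a finite rigid set, which is also established genus by genus.

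The proof below examines such a configuration only on the five-holed sphere, where it has fifteen curves (Section 2). The passage to larger surfaces (Section 3) rests on one observation. Remove two curves from a pants decomposition. The common neighbors of the remaining curves span either a bipartite graph or a copy of the curve graph of the five-holed sphere, and the latter cannot map to the former because it contains a cycle of length five. So the case of the five-holed sphere applies to $\lambda$ on every subsurface with this curve graph. It then suffices to adjust $\lambda$ by twists along one pants decomposition. We need no separate arguments that $\lambda$ is injective or preserves intersection numbers on $R$, and we do not use the classification of automorphisms.

Several ingredients are borrowed. The emphasis on the five-holed sphere and the two-holed torus is Luo's. Lemmas \ref{unique} and \ref{pentagon} are versions of his Lemmas 4.3 and 4.2 in \cite{L} (see also \cite[Theorem 3.2]{K}), and we include proofs. Lemma \ref{fifteen} uses uniquely determined curves and generators in the manner of Aramayona--Leininger \cite{AL} and Irmak--Paris \cite{IrP}, and its fifteen curves appear in \cite{Ir3,H2}. Adjacency in pants decompositions was exploited in \cite{BM,Sh}, and our standard decompositions are those of \cite{Ir3}. The count that ends Lemma \ref{standard} resembles one in \cite[Lemma 2.1]{L}. The last step, which passes from one pants decomposition to the next, is modeled on Tits' rigidity argument for spherical buildings \cite{T}.

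The bounds on $n$ cannot be lowered. For $g=1$, $n=2$ some automorphisms of $\C(R)$ do not come from homeomorphisms \cite{L}, and in the remaining cases $\C(R)$ has no edges.

\section{Edge Preserving Maps of $\C(R)$ when $g=0$, $n=5$}

In this section $R$ is the five-holed sphere, which we denote by $S$, and $\lambda:\C(S)\to\C(S)$ is edge preserving.

Collapse the holes to marked points. Each curve surrounds an arc joining two distinct marked points, unique up to isotopy, and we identify the curve with that arc. Two vertices are neighbors exactly when their arcs can be made disjoint, endpoints included. We write $\sigma_x$ for the half twist about $x$; its square is the Dehn twist $t_x$.

Give the complement of the marked points the hyperbolic metric of a doubled regular ideal pentagon, and represent all arcs by geodesics. Neighbors are then disjoint. The marked points $p_1,\dots,p_5$ lie in this order on the equator; indices are taken modulo $5$. The \emph{side} $e_i$ is the segment of the equator from $p_i$ to $p_{i+1}$. The \emph{diagonals} $d_i^+$ and $d_i^-$ join $p_{i-1}$ to $p_{i+1}$ in the upper and the lower hemisphere, respectively.

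\begin{lemma}\label{unique}
Two distinct vertices of $\C(S)$ have at most one common neighbor.
\end{lemma}

\begin{proof}
If $u$ is a common neighbor, the two curves lie in the four-holed sphere cut off by $u$. Being distinct, they fill it. So $u$ is the only curve disjoint from both.
\end{proof}

A \emph{pentagon} is a sequence $(x_1,\dots,x_5)$ of vertices, not assumed distinct, in which $x_i$ and $x_{i+2}$ are neighbors for every $i$. The sides form a pentagon, and edge preserving maps take pentagons to pentagons.

\begin{lemma}\label{pentagon}
The arcs of a pentagon $(x_1,\dots,x_5)$ are the consecutive segments of a Jordan curve through the five marked points. Hence some homeomorphism of $S$ takes $e_i$ to $x_i$ for every $i$.
\end{lemma}

\begin{proof}
The arcs $x_{i-1}$ and $x_i$ avoid both endpoints of $x_{i+2}$, so they share an endpoint $q_i$. Among any three indices there are two that differ by $2$, so no point lies on $x_j$ for three values of $j$. Therefore the $q_i$ are distinct, and $x_i$ joins $q_i$ to $q_{i+1}$. It remains to show that consecutive arcs do not cross.

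If $x_{i-1}$ and $x_i$ cross, follow one of them from $q_i$ until it first meets the other, and return to $q_i$ along the other. Call the resulting Jordan curve a \emph{loop at $q_i$}. Each of the two open disks bounded by a loop contains a marked point, since geodesics in the hyperbolic plane with a common ideal endpoint do not cross.

Suppose there is a loop $J$, say at $q_2$. It misses $x_4$, so it separates $x_4$ from $q_1$ or from $q_3$. By symmetry we may assume the latter. The arc $x_3$ runs from $q_3$ to $x_4$ and misses $x_1$, so it crosses $x_2$ before it reaches $x_4$. Following $x_3$ to its first crossing with $x_2$ gives a loop $J'$ at $q_3$ that misses the connected set $x_4\cup x_5$. This set contains $q_4,q_5,q_1$. So the open disk $D$ on the other side of $J'$ has $q_2$ as its only marked point, and $x_2\subset\overline D$.

Now $x_1$ runs from $q_2\in D$ to $q_1\notin\overline D$ and misses $x_3$, so it meets $x_2$ again before it leaves $\overline D$. This gives a loop at $q_2$ inside $\overline D$. That loop bounds an open disk with no marked point, a contradiction.
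\end{proof}

\begin{lemma}\label{fifteen}
If $\lambda$ fixes the five sides and one diagonal, then it fixes every vertex.
\end{lemma}

\begin{proof}
The diagonal $d_{i+1}^{\mp}$ is a common neighbor of $d_i^{\pm}$ and $e_{i+3}$. By Lemma \ref{unique}, if $\lambda$ fixes $d_i^{\pm}$ then it fixes $d_{i+1}^{\mp}$. Since $5$ is odd, $\lambda$ fixes all ten diagonals.

Let $\sigma$ be a half twist about a side, or the inverse of one. Each of $\sigma$ and $\sigma^{-1}$ fixes three sides and takes the other two to diagonals. Thus $\sigma^{-1}\lambda\sigma$ fixes every $e_j$, because $\lambda$ fixes $\sigma(e_j)$. It also fixes every $\sigma^{-1}(e_j)$, and one of these is a diagonal. So the hypothesis of the lemma passes from $\lambda$ to $\sigma^{-1}\lambda\sigma$. The half twists about the sides generate $Mod_S$ \cite[Section 9.1]{FM}, so $f^{-1}\lambda f$ fixes $e_1$ for every $f\in Mod_S$. Every vertex has the form $f(e_1)$, and the lemma follows.
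\end{proof}

\begin{lemma}\label{twist}
A homeomorphism $f$ of $S$ that fixes every neighbor of a vertex $x$ is isotopic to a power of $\sigma_x$. If $f$ also fixes a vertex $y\neq x$ that is not a neighbor of $x$, then $f$ is isotopic to the identity.
\end{lemma}

\begin{proof}
We may take $x=e_4$. Then $f$ fixes $e_1,e_2,d_2^+$, and hence $p_1,p_2,p_3$. After an isotopy, $f$ is the identity on the unmarked triangle bounded by these three arcs. The rest of the sphere is a disk with two interior marked points, whose mapping class group is generated by $\sigma_x$. So $f$ is isotopic to some $\sigma_x^m$. If $f$ fixes $y$, so does $t_x^m$. Since $i(t_x^m(y),y)=|m|\,i(x,y)^2$ for curves $x,y$ \cite[Proposition 3.2]{FM}, we get $m=0$.
\end{proof}

\begin{theorem}\label{five}
The map $\lambda$ is induced by a homeomorphism of $S$, unique up to isotopy.
\end{theorem}

\begin{proof}
By Lemma \ref{pentagon}, after composing $\lambda$ with a homeomorphism we may assume that it fixes every side. Apply the same lemma to the images of the pentagons
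\[
(e_1,d_2^+,e_3,e_4,d_1^-)\qquad\text{and}\qquad(d_2^+,e_2,d_3^-,e_4,e_5).
\]
It shows that the interior of $\lambda(d_2^+)$ misses all five sides, so $\lambda(d_2^+)$ is a diagonal. As a neighbor of $e_4$, it is $d_2^+$ or $d_2^-$. Composing with the reflection in the equator if necessary, we may assume that $\lambda$ fixes $d_2^+$. Then $\lambda$ is the identity by Lemma \ref{fifteen}. Uniqueness follows from Lemma \ref{twist}.
\end{proof}

\section{Edge Preserving Maps of $\C(R)$ when $g=0$, $n\geq 6$ or $g=1$, $n\geq 3$}

From now on $g=0$, $n\geq 6$ or $g=1$, $n\geq 3$, and $\lambda:\C(R)\to\C(R)$ is edge preserving. A \emph{pants decomposition} is a set of $k=3g-3+n\geq 3$ vertices that are pairwise neighbors; such a set cuts $R$ into pairs of pants. Neighbors are distinct, so $\lambda$ takes pants decompositions to pants decompositions. We use two classical facts.

\begin{itemize}
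\item[(A)] The hyperelliptic double cover identifies the curve graph of the two-holed torus with $\C(S)$ \cite[Lemma 2.1]{L}. Under this identification, the Dehn twist about a nonseparating curve acts as the half twist about the corresponding vertex of $\C(S)$, of which it is a lift \cite[Section 9.4]{FM}.
\item[(B)] Any two pants decompositions of $R$ are joined by a finite sequence of pants decompositions in which one curve changes at each step \cite{HT,Ha}.
\end{itemize}

Let $a,b$ be distinct curves of a pants decomposition $P$. They are \emph{adjacent} if they lie on the boundary of a common pair of pants. Let $P_a$ be the set of common neighbors of $P\setminus\{a\}$. It consists of the curves in a four-holed sphere or a one-holed torus, so it is infinite, contains $a$, and spans no edge. Let $P_{ab}$ be the graph spanned by the common neighbors of $P\setminus\{a,b\}$. In this graph $P_a$ is the set of neighbors of $b$, and $P_b$ is the set of neighbors of $a$. Cutting $R$ along $P\setminus\{a,b\}$ shows that there are two possibilities.

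\begin{itemize}
\item If $a,b$ are adjacent, $P_{ab}$ is the curve graph of a five-holed sphere or a two-holed torus. By (A), it is isomorphic to $\C(S)$.
\item Otherwise $a,b$ lie in different components, and $P_{ab}$ is the complete bipartite graph with parts $P_a$ and $P_b$.
\end{itemize}

\begin{lemma}\label{adjacent}
Two curves $a,b$ of a pants decomposition $P$ are adjacent if and only if $a'=\lambda(a)$ and $b'=\lambda(b)$ are adjacent in $P'=\lambda(P)$.
\end{lemma}

\begin{proof}
The map $\lambda$ takes $P_{ab}$ into $P'_{a'b'}$. If $a,b$ are adjacent, then $P_{ab}$ contains a cycle of length five, so $P'_{a'b'}$ is not bipartite and $a',b'$ are adjacent. In this case $\lambda:P_{ab}\to P'_{a'b'}$ is an isomorphism by Theorem \ref{five}, so $\lambda(P_a)=P'_{a'}$. Every curve of $P$ is adjacent to another, so this equality holds for all $a\in P$.

If $a,b$ are not adjacent, it follows that every vertex of $P'_{a'}$ is a neighbor of every vertex of $P'_{b'}$. By Lemma \ref{unique} this cannot happen in $\C(S)$, so $a',b'$ are not adjacent.
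\end{proof}

A curve is \emph{outer} if it cuts off a disk with two holes. An ordered pants decomposition $(a_1,\dots,a_k)$ is \emph{standard} if there are nested subsurfaces $D_1\subset\dots\subset D_{k-g}$ such that $D_i$ is a disk with $i+1$ holes cut off by $a_i$. If $g=0$, then $a_k$ is outer. If $g=1$, then $a_k$ is a nonseparating curve in the one-holed torus bounded by $a_{k-1}$. By the classification of surfaces, any standard decomposition is taken to any other by a homeomorphism, which can be chosen to preserve or to reverse orientation. Every outer curve is the first curve of a standard decomposition.

\begin{lemma}\label{standard}
The map $\lambda$ takes standard decompositions to standard decompositions. In particular, it takes outer curves to outer curves.
\end{lemma}

\begin{proof}
Let $P=(a_1,\dots,a_k)$ be standard and put $a_i'=\lambda(a_i)$. By Lemma \ref{adjacent}, $a_i'$ and $a_j'$ are adjacent exactly when $|i-j|=1$. For $i<k$ choose a pair of pants $Y_i$ with $a_i'$ and $a_{i+1}'$ on its boundary. No other $a_j'$ lies on its boundary. So the $Y_i$ are distinct, and they occupy both sides of $a_2',\dots,a_{k-1}'$.

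If both sides of $a_1'$ lie on $Y_1$, then $a_2'$ bounds a one-holed torus containing $a_1'$. Otherwise the second side of $a_1'$ lies on a pair of pants that meets no other $a_j'$, and $a_1'$ is outer. The same alternative holds for $a_k'$, and all remaining boundary circles of the $Y_i$ are holes. So exactly $g$ of the two ends are tori. If $g=0$, then $\lambda(P)$ is standard. If $g=1$, then $\lambda(P)$ is standard in the given order or in the reverse order.

To exclude the reverse order, suppose that a nonseparating curve $x$ has outer image, and let $i(x,y)=1$. Choose a standard $P$ in which $a_k=x$ and $a_{k-1}$ bounds a regular neighborhood of $x\cup y$. Then $\lambda(P)$ is standard in the reverse order. Since $y\in P_x$, the curve $\lambda(y)$ lies in a disk with three holes cut off by $\lambda(a_{k-1})$, and so it is outer. Repeating the argument with $y$ in place of $x$, we see that every curve meeting $y$ once has outer image. There are $n$ distinct, pairwise disjoint such curves, namely parallel copies of $x$ separated by the holes. Their images cut off $2n$ different holes, a contradiction.
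\end{proof}

Fix a standard decomposition $P=(a_1,\dots,a_k)$ and put $F_i=P_{a_i}$. For $2\leq i\leq k$, cut $R$ along $P\setminus\{a_{i-1},a_i\}$ and let $V_i$ be the component containing $a_{i-1}$ and $a_i$. It is a five-holed sphere, except that $V_k$ is a two-holed torus when $g=1$. The graph $\C(V_i)$ contains $F_i$, and the neighbors of $a_i$ in it form the set $F_{i-1}$.

\begin{lemma}\label{start}
Some homeomorphism of $R$ agrees with $\lambda$ on $F_1\cup\dots\cup F_k$.
\end{lemma}

\begin{proof}
We compose $\lambda$ with homeomorphisms until it fixes these sets pointwise. By Lemma \ref{standard} we may assume that $\lambda$ fixes every $a_i$, so that it maps every $\C(V_i)$ to itself.

By Theorem \ref{five}, $\lambda$ is induced on $\C(V_2)$ by a homeomorphism $f$ of $V_2$, which we may take to preserve $a_1$ and $a_2$. If necessary, compose $\lambda$ with an orientation reversing homeomorphism of $R$ that preserves every $a_i$, so that $f$ preserves orientation. After an isotopy, $f|_{D_2}$ then extends by the identity to $R$. Composing with the inverse of this extension, we arrange that $\lambda$ fixes $P\cup F_1$ pointwise.

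Now let $2\leq i\leq k$, and suppose that $\lambda$ fixes $P\cup F_1\cup\dots\cup F_{i-1}$ pointwise. By Theorem \ref{five} and Lemma \ref{twist}, $\lambda$ acts on $\C(V_i)\cong\C(S)$ as a power $\sigma^m$ of the half twist about $a_i$. We claim that $\sigma^m$ is induced by a homeomorphism of $R$.

\begin{itemize}
\item Suppose $i=k$. If $g=0$, then $\sigma$ is induced by the half twist of $R$ about the outer curve $a_k$. If $g=1$, it is induced by the Dehn twist about $a_k$, by (A).

\item Suppose $g=1$ and $i=k-1$. Then $\sigma$ exchanges the two boundary circles of $V_i$ that come from $a_k$, and it can be chosen to respect their gluing. So it is induced by a homeomorphism supported in the one-holed torus bounded by $a_{k-1}$, a half turn of the handle.

\item In the remaining cases $D_i\setminus D_{i-1}$ contains one hole $u$, and $D_{i+1}\setminus D_i$ contains one hole $v$. The half twist $\sigma$ exchanges the boundary circles $v$ and $a_{i+1}$ of $V_i$. Choose an outer curve $b\in F_i$ cutting off $u$ and $v$. If $m$ were odd, $\lambda(b)=\sigma^m(b)$ would bound a pair of pants with $u$ and $a_{i+1}$. It would then separate $a_{i-1}$ from $a_{i+1}$ and would not be outer, contrary to Lemma \ref{standard}. So $m$ is even, and $\sigma^m$ is a power of the Dehn twist about $a_i$.
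\end{itemize}

In each case the homeomorphism fixes every curve of $P$, and its support misses the curves of $F_1,\dots,F_{i-1}$. After composing with its inverse, $\lambda$ fixes $P\cup F_1\cup\dots\cup F_i$ pointwise. The lemma follows by induction.
\end{proof}

\begin{theorem}\label{general}
The map $\lambda$ is induced by a homeomorphism of $R$, unique up to isotopy.
\end{theorem}

\begin{proof}
Call a pants decomposition $Q$ \emph{good} if $\lambda$ fixes $Q_a$ pointwise for every $a\in Q$. In particular, $\lambda$ then fixes each curve of $Q$. By Lemma \ref{start}, after composing $\lambda$ with a homeomorphism we may assume that $P$ is good.

If $Q$ is good, then $\lambda$ fixes $Q_{ab}$ pointwise for all distinct $a,b\in Q$. When $a,b$ are not adjacent this is clear, as the vertex set is $Q_a\cup Q_b$. When they are adjacent, $\lambda$ maps $Q_{ab}\cong\C(S)$ to itself. It fixes the neighbors of $b$ in this graph, and also the vertices of $Q_b\setminus\{b\}$, which are not neighbors of $b$. So it is the identity there, by Theorem \ref{five} and Lemma \ref{twist}.

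Let $Q'$ be obtained from a good $Q$ by replacing $a$ with $a'$. Then $Q'_{a'}=Q_a$, and $Q'_b\subset Q_{ab}$ for every other $b\in Q'$. So $Q'$ is good. By (B) every pants decomposition is good, and therefore $\lambda$ fixes every vertex.

For uniqueness, let $f$ be a homeomorphism that fixes every vertex, isotoped so as to preserve each $a_i$. By Theorem \ref{five}, it is isotopic to the identity on every $V_i$ that is a five-holed sphere. These $V_i$ cover $R$, so $f$ preserves the orientation, each hole, and each side of each $a_i$. It is therefore isotopic to a product $t_{a_1}^{m_1}\cdots t_{a_k}^{m_k}$. This product acts on $F_i$ as $t_{a_i}^{m_i}$, and $F_i$ contains curves that cross $a_i$. So every $m_i$ is zero.
\end{proof}

Theorems \ref{five} and \ref{general} together prove Theorem \ref{main}.

\end{document}
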